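# The k-Median Problem on Trees Revisited

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time needed to solve the $k$-median problem exactly on a tree with $n$ vertices. The best known bounds are $O(kn^2)$, due to Tamir (1996), and $O(n\log^{k+2}n)$ for constant $k$, due to Benkoczi and Bhattacharya (2005). For unweighted clients, with arbitrary edge lengths and opening costs, we give a deterministic algorithm that runs in time $O(nk^2\log(2n/k))$. This bound is near-linear in $n$ and polynomial in $k$, and it improves on Tamir's for every $k=o(n)$. For each fixed $k\ge2$ it is optimal among algebraic computation trees. For arbitrary client weights we obtain a running time of $nk^{O(\sqrt{\log n})}$. This is $n^{1+o(1)}$ for all $k=2^{o(\sqrt{\log n})}$, whereas earlier bounds are subquadratic only for $k=O(\log n/\log\log n)$.

## 1 Introduction

Choosing $k$ facilities so as to minimize the total distance from clients to their nearest facilities is a central problem of location theory and clustering. This *$k$-median problem* is NP-hard on general graphs (Kariv and Hakimi 1979), so exact algorithms have been sought for structured networks. On paths it can be solved in time $O(kn)$ (Hassin and Tamir 1991). On trees, Kariv and Hakimi (1979) achieved $O(k^2n^2)$ and Tamir (1996) achieved $O(kn^2)$.

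Tamir's dynamic program has a state for every pair formed by a vertex and the facility serving it, and a line of work has tried to avoid this quadratic table. Near-linear algorithms were found for $k=2$ (Gavish and Sridhar 1995), for directed trees with $k\le3$ (Chrobak, Larmore, and Rytter 2001), and for further special cases (Benkoczi et al. 2003). Shah and Farach-Colton (2002) used piecewise linear functions in place of table rows to obtain an $O(n\log n)$ algorithm when the number of facilities is unconstrained. Benkoczi and Bhattacharya (2005) then obtained $O(n\log^{k+2}n)$ for every constant $k$. To our knowledge, it has remained open whether the quadratic dependence on $n$ can be removed without paying exponentially in $k$, even for unweighted clients.

A related development comes from social choice. Constantinescu and Elkind (2021) study the Chamberlin–Courant rule under single-crossing preferences. On a line, they turn the single-crossing property into a Monge inequality, which makes fast matrix searching available. On a tree, they use the connectivity of optimal assignments, but no Monge inequality. Preferences induced by tree distances are single-crossing, so their tree algorithm applies to $k$-median, where it again takes time $O(kn^2)$. Their reduction for the line does not extend to trees, because it forces the optimum to be convex in $k$. On a star with three unit edges and a client at each leaf, the optima for $k=1,2,3$ are $3,2,0$.

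**Our Contribution** We show that the Monge approach does work on trees when it is applied to a different quantity: the number of clients whose routes enter a subtree from outside. A part of the tree with $m$ unweighted clients can send only $0,\dots,m$ of them across a boundary. Everything below that part can therefore be summarized by $m+1$ vectors, and a Monge matrix search carries this summary upwards. We obtain an $O(nk^2\log(2n/k))$ algorithm (Theorem 1), which answers the question above for unweighted clients. For fixed $k\ge2$ the running time is $O(n\log n)$, and we prove a matching lower bound using opening costs (Theorem 2).

For arbitrary weights, the load crossing a boundary can take exponentially many values. We prove that few of them matter, and obtain a running time of $nk^{O(\sqrt{\log n})}$ (Theorem 3). For a suitable constant $C$, this beats both earlier bounds whenever $C\sqrt{\log n}\le k\le2^{\sqrt{\log n}/C}$. We do not obtain polynomial dependence on $k$ in the weighted case, and for weighted instances with constant $k$ the bound of Benkoczi and Bhattacharya remains better.

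Several ingredients are borrowed. The recurrences of Section 2 are essentially Tamir's. Piecewise linear cost functions over a balanced decomposition are used by Shah and Farach-Colton and by Benkoczi and Bhattacharya. Matsen, Gallagher, and McCoy (2013) also compare partial solutions according to the outside mass they serve. Our separate accounting for small and large subproblems follows Constantinescu and Elkind.

## 2 Preliminaries

We write $[a:b]$ for $\{a,\dots,b\}$. Logarithms are binary, and arithmetic operations and comparisons take unit time.

An instance consists of an $n$-vertex tree with non-negative edge lengths, an integer $k\in[1:n]$, and, for each vertex $v$, a weight $w(v)\ge0$ and an opening cost $c(v)\in[0,\infty]$. Let $d$ be the distance in the tree. The goal is to find a non-empty set $S$ of at most $k$ vertices that minimizes

$$\sum_{s\in S}c(s)+\sum_v w(v)\min_{s\in S}d(v,s).$$

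The instance is *unweighted* if $w(v)\in\{0,1\}$ for all $v$. The classical problem has $c\equiv0$.

**Rooted Trees** Root the tree. Give each non-leaf vertex a new leaf child at distance zero, and move its weight and opening cost to that leaf. Then split vertices with more than two children, using edges of length zero. The result is a full binary tree with $n$ leaves, and all clients and possible facilities are leaves. We write $T_u$ for the subtree rooted at $u$, $L(u)$ for its set of leaves, and $D(u)$ for the distance from $u$ to the root.

**Single-Crossing Preferences** Given a non-empty set $S$ of leaves, let $\alpha(v)$ be the member of $S$ nearest to node $v$, with ties broken by a fixed order. The following is the metric case of Lemma 1 of Constantinescu and Elkind (2021).

**Lemma 1.** *If $y$ lies on the path from $v$ to $\alpha(v)$, then $\alpha(y)=\alpha(v)$.*

*Proof.* Let $s=\alpha(v)$ and $s'=\alpha(y)$. Then
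$$d(v,s')\le d(v,y)+d(y,s')\le d(v,y)+d(y,s)=d(v,s).$$
Equality must hold throughout. Thus $s$ and $s'$ are tied at both $v$ and $y$, and the tie-breaking rule gives $s=s'$. ∎

**Vectors** A *vector* is a non-increasing sequence $A[0],\dots,A[k]$ over $\mathbb R\cup\{\infty\}$. Minima of vectors and addition of scalars are coordinatewise, and

$$(A\otimes B)[j]=\min_{0\le i\le j}\big(A[i]+B[j-i]\big).$$

This operation is associative and commutative, and distributes over minima. An empty product is the zero vector.

We say that $A$ *settles at* $m$ if $A[j]$ is the same for all $j\ge m$. In that case only indices $i\le m$ are needed in $A\otimes B$. If also $B$ settles at $m'$, then $A\otimes B$ settles at $m+m'$.

**Envelopes and Monge Matrices** An *envelope* is a minimum of finitely many affine functions on $\mathbb R$; the empty minimum is $\infty$. We store it as the list of its non-redundant *lines*, sorted by slope. The sum and the minimum of two envelopes have at most as many lines as the two together, and can be computed in linear time. Linear time also suffices to build an envelope from lines sorted by slope, and to evaluate it on a sorted list of points.

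A matrix $X$ is *Monge* if $X(i,j)+X(i',j')\le X(i,j')+X(i',j)$ whenever $i<i'$ and $j<j'$. Given constant-time access to the entries, all row minima of an $a\times b$ Monge matrix can be found in time $O(a+b)$ (Aggarwal et al. 1987).

**The Basic Recurrences** For each node $u$ we define vectors $H_u(s)$ for $s\in L(u)$, $G_u$, and $F_u(x)$ for $x\in\mathbb R$. Coordinate $j$ is the cost of serving $L(u)$ with at most $j$ facilities from $L(u)$. In $H_u(s)$, facility $s$ serves the node $u$. In $F_u(x)$, a client $v$ may instead pay $w(v)(x+D(v))$ to be served from outside.

Formally, let $G_u=\min_{s\in L(u)}H_u(s)$. For a leaf $s$, put

$$H_s(s)=(\infty,c(s),\dots,c(s)),\qquad F_s(x)[j]=\min\{G_s[j],\,w(s)(x+D(s))\}.$$

For a node $u$ with children $a,b$, named in either order, put

$$H_u(s)=H_a(s)\otimes F_b\big(D(s)-2D(u)\big)\quad\text{for }s\in L(a),\tag{1}$$

$$F_u(x)=\min\{G_u,\;F_a(x)\otimes F_b(x)\}.\tag{2}$$

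By induction, these vectors settle at $|L(u)|$, and each coordinate of $F_u$ is a finite envelope.

**Lemma 2.** *If $u$ is the root, then $G_u[j]$ is the optimal cost with at most $j$ facilities.*

*Proof.* In (1), we have $d(v,s)=D(v)+D(s)-2D(u)$ for every $v\in L(b)$. Hence, by induction, every finite entry of $H_u(s)$ or $G_u$ is the cost of an actual assignment within the stated budget. The same holds for $F_u(x)$ with the outside payment allowed. This shows that $G_u[j]$ is at least the optimum.

Conversely, fix a solution $S$. Let $j_v=|S\cap L(v)|$, and let $\gamma_v$ be the opening cost of $S\cap L(v)$ plus the cost of serving $L(v)$ under $\alpha$. Writing $s=\alpha(v)$, we claim that

- if $s\in L(v)$, then $H_v(s)[j_v]\le\gamma_v$;
- otherwise, $F_v\big(d(v,s)-D(v)\big)[j_v]\le\gamma_v$.

This is immediate for leaves. Let $v$ be internal, let $b$ be a child with $s\notin L(b)$, and put $x=d(b,s)-D(b)$. If $\alpha(b)\in L(b)$, then $F_b(x)[j_b]\le G_b[j_b]\le\gamma_b$ by induction. If not, the path from $b$ to $\alpha(b)$ visits $v$. Then $\alpha(b)=s$ by Lemma 1, and again $F_b(x)[j_b]\le\gamma_b$.

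If $s\notin L(v)$, then $x=d(v,s)-D(v)$ for both children, and the claim follows from (2). If $s\in L(a)$ for a child $a$, then $\alpha(a)=s$ by Lemma 1. For the other child we have $x=D(s)-2D(v)$, and the claim follows from (1). Applying the claim at the root completes the proof. ∎

## 3 An Improved Algorithm for Unweighted Instances

There can be $\Theta(n^2)$ vectors $H_u(s)$, and each of them takes part in the definition of some $G_u$. We will compute every $G_u$ while evaluating only $O(n\log n)$ of them.

### 3.1 Decomposing the Tree

A *context* is a pair $K=(u,z)$, where $z$ is a proper descendant of $u$. Its *spine* is the path $p_1=u,\dots,p_r$ that ends at the parent of $z$. The *side child* $b_i$ is the child of $p_i$ that is not on the path to $z$. Let $L(K)=L(u)\setminus L(z)$. For $s\in L(b_i)$, put $x_s=D(s)-2D(p_i)$. A context is *elementary* if $r=1$. Define

$$
\begin{aligned}
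P_K(x)&=F_{b_1}(x)\otimes\dots\otimes F_{b_r}(x),\\
Q_K(t)&=F_{b_1}(t-2D(p_1))\otimes\dots\otimes F_{b_r}(t-2D(p_r)),\\
R_K(x)&=\min_{1\le i\le r}\big(F_{b_1}(x)\otimes\dots\otimes F_{b_{i-1}}(x)\otimes G_{p_i}\big).
\end{aligned}
$$

These describe a spine that is served entirely from above, entirely from below, and from above only until some node $p_i$, respectively. Both $P_K$ and $Q_K$ settle at $|L(K)|$. Unrolling (1) and (2) along the spine gives

$$F_u=\min\{R_K,\;P_K\otimes F_z\},\tag{3}$$

$$H_u(s)=H_z(s)\otimes Q_K(D(s))\quad\text{for }s\in L(z).\tag{4}$$

If $K$ is cut into an upper context $K'=(u,y)$ and a lower context $K''=(y,z)$, then

$$P_K=P_{K'}\otimes P_{K''},\quad Q_K=Q_{K'}\otimes Q_{K''},\quad R_K=\min\{R_{K'},\,P_{K'}\otimes R_{K''}\}.\tag{5}$$

A *piece* is a subtree $T_u$ or a context $K$. Its *size* is $|L(u)|$ or $|L(K)|$, respectively. Following Brent (1974), we split pieces recursively into *parts*, starting with the whole tree. Let $m$ be the size of the current piece.

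- For $T_u$ with $m\ge2$, walk down from $u$, always to a child with the most leaves, until reaching a node $z$ with $|L(z)|\le2m/3$. Then $|L(z)|>m/3$. The parts are $(u,z)$ and $T_z$.
- An elementary context has the single part $T_{b_1}$.
- For any other context, take the least $i$ with $|L(b_1)|+\dots+|L(b_i)|\ge m/2$. Cut the spine immediately above and below $p_i$, omitting empty contexts. This gives an elementary context and at most two contexts of size at most $m/2$. If there are three, make the two cuts one after the other, through an auxiliary context.

The pieces containing a given leaf form a chain. Along this chain, sizes never increase, and within any five steps they shrink by a factor of at least $3/2$.

Each split takes time $O(m)$. By merging lists from the bottom up, we can also sort the leaves of every piece by $D(s)$, and those of every context by $x_s$, in time $O(m)$ per piece. Indeed, cutting a spine does not change $x_s$, and in an elementary context the two orders agree.

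Nothing so far depends on the weights. For the rest of this section, the instance is unweighted.

**Lemma 3.** *For a piece of size $m$, all lines of all coordinates of $F_u$ (for a subtree) or of $P_K,Q_K,R_K$ (for a context) have slopes in $[0:m]$.*

*Proof.* At a leaf the slopes are $0$ or $1$, and the vectors $G_v$ contribute slope $0$. Slopes add under $\otimes$, while minima and shifts of the argument create no new slopes. ∎

### 3.2 A Dynamic Programming Solution

To summarize the facilities below a node $z$, define

$$E_z(\sigma)=\min_{s\in L(z)}\big(H_z(s)+\sigma D(s)\big).$$

Up to the additive term $\sigma D(z)$, this is the cost of serving $L(z)$ together with $\sigma$ extra clients placed at $z$. Note that $E_z(0)=G_z$. Each coordinate of $E_z$ is an envelope, so it is either concave or identically $\infty$.

The next lemma is our main tool. It moves a summary across a context in time that does not depend on the size of the subtree below.

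**Lemma 4.** *Let $K=(u,z)$ have size $m$, and let $M\ge m$. Given $Q_K$, the vectors $H_u(s)$ for $s\in L(K)$ sorted by $D(s)$, and $E_z(0),\dots,E_z(M)$, we can compute $E_u(0),\dots,E_u(M-m)$ in time $O(k\min\{k,m\}M)$.*

*Proof.* Fix $j\in[0:k]$. The leaves $s\in L(K)$ contribute to $E_u(\sigma)[j]$ an envelope of $m$ lines in $\sigma$. We build and evaluate it in time $O(M)$.

Now consider the leaves in $L(z)$. For each $i$, write $Q_K(t)[i]=\min_\ell(\tau_{i\ell}t+a_{i\ell})$ with $\tau_{i1}<\tau_{i2}<\cdots$. By (4),

$$
\begin{aligned}
\min_{s\in L(z)}\big(H_u(s)[j]+\sigma D(s)\big)
&=\min_{i,\ell}\ \min_{s\in L(z)}\big(H_z(s)[j-i]+(\sigma+\tau_{i\ell})D(s)+a_{i\ell}\big)\\
&=\min_{i,\ell}\big(E_z(\sigma+\tau_{i\ell})[j-i]+a_{i\ell}\big).
\end{aligned}
$$

Since $Q_K$ settles at $m$, it suffices to consider $i\le\min\{j,m\}$. By Lemma 3, every argument $\sigma+\tau_{i\ell}$ lies in $[0:M]$, so the required values of $E_z$ are available.

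Fix $i$, write $e(\cdot)=E_z(\cdot)[j-i]$, and skip this $i$ if $e\equiv\infty$. For $\sigma<\sigma'$ and $\tau<\tau'$, concavity gives

$$e(\sigma+\tau)+e(\sigma'+\tau')\le e(\sigma+\tau')+e(\sigma'+\tau).$$

Thus $X(\sigma,\ell)=e(\sigma+\tau_{i\ell})+a_{i\ell}$ is a Monge matrix with $O(M)$ rows and columns. Its row minima take time $O(M)$. There are $O(k\min\{k,m\})$ pairs $(j,i)$, which gives the bound. ∎

The algorithm consists of two procedures.

**Procedure Tree$(u)$.** It returns $F_u$ as a list of envelopes, and $H_u(s)$ for all $s\in L(u)$. If $u$ is a leaf, it uses the definitions. Otherwise, let the parts of $T_u$ be $K=(u,z)$ and $T_z$.

1. Call Tree on $z$ and on every side child of $K$, and store the results.
2. Evaluate $F_z(x_s)$ for $s\in L(K)$, and $E_z(\sigma)$ for $\sigma\in[0:|L(K)|]$.
3. Call Context$(K)$ with these values.
4. Compute $F_u$ by (3), and $H_u(s)$ for $s\in L(z)$ by (4).

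**Procedure Context$(K)$**, where $K=(u,z)$. It assumes that Tree has been run on all side children of $K$, and it receives

- (a) the vectors $F_z(x_s)$ for $s\in L(K)$;
- (b) the vectors $E_z(\sigma)$ for $\sigma\in[0:|L(K)|]$.

It returns $P_K,Q_K,R_K$, and $H_u(s)$ for all $s\in L(K)$.

If $K$ is elementary with side child $b$, set $P_K(x)=F_b(x)$, $Q_K(t)=F_b(t-2D(u))$ and $H_u(s)=H_b(s)\otimes F_z(x_s)$. Then apply Lemma 4 with $M=|L(K)|$ to obtain $R_K=G_u=E_u(0)$.

Otherwise, let the parts of $K$ be $K'=(u,y)$ and $K''=(y,z)$.

1. Call Context$(K'')$, passing the relevant portions of (a) and (b).
2. For $s\in L(K')$, compute $F_y(x_s)=\min\{R_{K''}(x_s),\,P_{K''}(x_s)\otimes F_z(x_s)\}$.
3. Apply Lemma 4 to $K''$ with $M=|L(K)|$, obtaining $E_y(\sigma)$ for $\sigma\in[0:|L(K')|]$.
4. Call Context$(K')$ with the results of steps 2 and 3.
5. Compute $P_K,Q_K,R_K$ by (5). For $s\in L(K'')$, compute $H_u(s)=H_y(s)\otimes Q_{K'}(D(s))$.

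Each step evaluates a definition, one of the identities (1)–(5), or Lemma 4, on data that is already available. Hence both procedures are correct. By Lemma 2, running Tree at the root and minimizing $H_u(s)[k]$ over $s$ gives the optimal cost. To recover the facilities, we record for each computed number or line the earlier ones that produced it, and trace back from the answer.

### 3.3 Analysis of the Running Time

**Lemma 5.** *Excluding recursive calls, a piece of size $m$ is processed in time $O(k\min\{k,m\}m)$.*

*Proof.* In each product formed by the procedures, one factor settles at $m$. So the product requires $O(k\min\{k,m\})$ additions and minima.

There are $O(m)$ products of numerical vectors, for which each operation takes constant time. There are $O(1)$ products of vectors of envelopes. For these, each operation takes time $O(m)$, because all slopes, including those of intermediate results, lie in $[0:m]$.

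Building $E_z$ in Tree and evaluating envelopes on the sorted leaf lists takes time $O(km)$. Lemma 4 is used at most once, with $M=m$. ∎

**Theorem 1.** *Given an unweighted instance of $k$-median on an $n$-vertex tree, with arbitrary edge lengths and opening costs, we can compute an optimal solution in time $O(nk^2\log(2n/k))$.*

*Proof.* Every piece is processed once. For a piece of size $m$, charge $O(k\min\{k,m\})$ to each of its leaves.

A leaf belongs to $O(\log(2n/k))$ pieces of size greater than $k$, and each charges it $O(k^2)$. The sizes of its remaining pieces are at most $k$ and decrease geometrically, so together they charge it $O(k^2)$. Summing over the $n$ leaves proves the bound. ∎

A client of integer weight can be replaced by that many unit clients at distance zero. Therefore Theorem 1 also holds for integer weights of total $W$, with $n+W$ in place of $n$.

### 3.4 A Matching Lower Bound for Fixed k

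We use the theorem of Ben-Or (1983): an algebraic computation tree that decides membership in a subset of $\mathbb R^N$ with $Z$ connected components has depth $\Omega(\log Z)-O(N)$.

**Theorem 2.** *For every fixed $k\ge2$, computing the optimal cost of an unweighted instance with opening costs requires depth $\Omega(n\log n)$ in the algebraic computation tree model.*

*Proof.* The points of $[0,2N-2]^N$ with no odd integer coordinate form a set with $N^N$ components. So it suffices to reduce testing for an odd coordinate of $(x_1,\dots,x_N)\in[0,2N-2]^N$ to our problem in linear time. Put

$$\pi(x)=(N-\tfrac12)x-\tfrac14x^2,\qquad\psi(x)=\sum_{l=0}^{N-1}\min\{x,2l\}.$$

On $[0,2N-2]$ we have $\pi\le N(N-1)$. The function $\psi$ agrees with $\pi$ at even integers and is linear between them. Hence $\pi-\psi\le1/4$, with equality exactly at odd integers.

First let $k=2$. Take a path starting at a vertex $o$, with unit clients at distances $1,\dots,N$ and a vertex $f$ at distance $2N$. Attach leaves $q_1,\dots,q_N$ to $o$ by edges of lengths $x_1,\dots,x_N$. Set $c(f)=0$ and $c(q_a)=N(N-1)-\pi(x_a)$. All other opening costs are infinite, and all other weights are zero.

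Let $A=N(N+1)/2+N(N-1)$. Opening only $f$ costs $A$. A finite-cost solution without $f$, whose facility nearest to $o$ is $q_a$, costs at least $A+Nx_a-\pi(x_a)\ge A$. Opening $f$ and $q_a$ costs

$$c(q_a)+\sum_{i=1}^N\min\{x_a+i,\,2N-i\}=A-\pi(x_a)+\psi(x_a).$$

So the optimum is $A-1/4$ if and only if some $x_a$ is an odd integer.

For $k>2$, attach $k-2$ further unit clients to $o$, each with opening cost zero and at distance $2N^2>A$. Every optimal solution opens all of them, and they help no other client. The tree has $2N+k$ vertices. ∎

## 4 Instances with Arbitrary Weights

Section 3.2 relied on unit weights in two ways: envelopes had few lines, and the summary (b) was short. We will replace both arguments. Throughout this section we assume $2\le k\le2^{\sqrt{\log n}}$. For larger $k$, Tamir's bound $O(kn^2)$ is already $nk^{O(\sqrt{\log n})}$.

### 4.1 Counting Lines

Consider a rooted tree with $N$ nodes, each having at most two children. An *item* consists of a node, a *price* in $[1:k]$ and an affine function. There is at most one item for each node and price. A set of items is *independent* if their nodes are distinct and none is an ancestor of another. Let $\Psi_q(x)$ be the minimum, over independent sets of total price at most $q$, of the sum of their functions at $x$.

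Without a price constraint, tree problems of this kind have linearly many breakpoints (cf. Carlson and Eppstein 2006). To handle the constraint, we combine a partition of the tree with halving of the budget. The halving is in the spirit of Gusfield's (1980) bound for parametric shortest paths.

**Lemma 6.** *Let $\beta\ge2$ and $h,g\ge0$ be integers. If $N\le\beta^h$, $q\le k$ and $q<2^g$, then $\Psi_q$ has at most $N\rho(h,g)$ lines, where*

$$\rho(h,g)=(k+1)\big(4(k+1)^3\big)^{h+g}(18\beta)^g.$$

*Proof.* We use induction on $h+g$. If $h=0$, there are at most $k+1$ independent sets. If $g=0$, then $\Psi_q\equiv0$. Assume that $h,g\ge1$.

We first partition the tree. Working upwards, mark a node if its subtree contains more than $N/\beta$ nodes outside the subtrees of previously marked nodes. Fewer than $\beta$ nodes get marked. Next, mark all lowest common ancestors of marked nodes, which at most doubles their number.

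A *block* is a single marked node or a connected component of unmarked nodes. There are at most $6\beta$ blocks, each with at most $\beta^{h-1}$ nodes. An *exit* of a block $C$ is a node outside $C$ whose parent is in $C$. A marked block has at most two exits. An unmarked block has at most one, since the lowest common ancestor of two exits would be marked and would lie in the block. In either case, a node of $C$ that is an ancestor of one exit is an ancestor of all exits.

For a block $C$ with top node $a$, let $C^-$ be the set of its nodes that are not ancestors of an exit. Let $O$ be the set of nodes outside $T_a$ that are not ancestors of $a$. Write $\Psi^Y$ for the function obtained by allowing only items at nodes in $Y$. For all non-negative integers with $q_0+q_1+q_2+q_3=q$ and $q_1,q_2,q_3\le q/2$, form the two envelopes

$$\Psi^C_{q_0}+\Psi^O_{q_1}\qquad\text{and}\qquad\Psi^{C^-}_{q_0}+\Psi^O_{q_1}+\Psi^{T_{z_1}}_{q_2}+\Psi^{T_{z_2}}_{q_3}.\tag{6}$$

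Here $z_1,z_2$ are the exits of $C$, and terms for missing exits are omitted. Each envelope in (6) minimizes over independent sets of price at most $q$, so it is at least $\Psi_q$.

Conversely, take any independent set $I$ of price at most $q$. Start at the root block. While some exit $z$ has items of $I$ of total price more than $q/2$ in $T_z$, move to the block with top node $z$. Let $C$ be the final block and $a$ its top node. Then $I$ spends at most $q/2$ in the subtree of each exit and at most $q/2$ in $O$. Moreover, $I$ has no item at a proper ancestor of $a$, because either $a$ is the root or $I$ has an item in $T_a$.

If $I$ has an item in $C\setminus C^-$, it has none in the subtrees of the exits, and it is covered by an envelope of the first kind. Otherwise it is covered by one of the second kind. Therefore $\Psi_q$ is the minimum of all envelopes (6).

By induction, the first term of each envelope has at most $|C|\rho(h-1,g)$ lines. Each other term has budget less than $2^{g-1}$, and so has at most $N\rho(h,g-1)$ lines. There are at most $(k+1)^3$ ways to split $q$. Summing over the blocks, $\Psi_q$ has at most

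$$2(k+1)^3N\big(\rho(h-1,g)+18\beta\,\rho(h,g-1)\big)=N\rho(h,g)$$

lines. ∎

From now on, fix $h=\lceil\sqrt{\log 2n}\,\rceil$, $\beta=2^h$, $g=\lfloor\log k\rfloor+1$ and $\rho=2\rho(h,g)$. Then $\beta^h\ge2n$. Since $g\le2\log k$ and $g\le h+1$, we have $\rho=k^{O(\sqrt{\log n})}$. The quantities $\beta$ and $\log n$ satisfy the same bound.

**Lemma 7.** *For any subtree or context of size $m$, each coordinate of $F_u$, or of $P_K,Q_K,R_K$, has at most $\rho m$ lines.*

*Proof.* Let $\Lambda_v(x)=\sum_{s\in L(v)}w(s)(x+D(s))$. For each node $v$ and each $i$ with $G_v[i]<\infty$, create an item of price $i$ with function $G_v[i]-\Lambda_v(x)$. Unrolling (2) shows that $F_u(x)[j]=\Lambda_u(x)+\Psi_j(x)$ on the tree $T_u$. This tree has fewer than $2m$ nodes, so Lemma 6 applies.

For a context, use the tree formed by the spine and the subtrees $T_{b_i}$, which has $2m$ nodes. With items only in these subtrees, $P_K(x)[j]=\sum_i\Lambda_{b_i}(x)+\Psi_j(x)$. The same argument applies to $Q_K$ after substituting $t-2D(p_i)$ for $x$ within $T_{b_i}$.

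For $R_K$, additionally give each $p_i$ an item of price $i'$ for every finite $G_{p_i}[i']$. Its function is $G_{p_i}[i']-\sum_{l\ge i}\Lambda_{b_l}(x)-\Gamma$, where $\Gamma$ is a constant. Suppose that $R_K[j]$ is finite, and fix a bounded open interval containing all its breakpoints. For large $\Gamma$, every optimal independent set on this interval uses a spine item, and it cannot use two. On the interval we thus have $R_K(x)[j]=\sum_i\Lambda_{b_i}(x)+\Psi_j(x)+\Gamma$, and Lemma 6 applies again. ∎

### 4.2 Finding the Best Facility Below a Spine

We need the following data structure. It is a dual form of the dynamic convex hull of Overmars and van Leeuwen (1981), maintained by parametric search (Megiddo 1979).

**Lemma 8.** *Let $t_1<\dots<t_q$, where $q\le n$. We can maintain numbers $y_1,\dots,y_q$ under two operations, each taking time $O(\log^3n)$: add $at_i+b$ to every $y_i$ in a range of indices, and report a minimum $y_i$. Initialization takes time $O(q\log^2n)$.*

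*Proof.* Build a balanced binary tree on the indices. Each node stores an affine *tag*, and $y_i$ is the sum of the tags on the path from the root to leaf $i$, evaluated at $t_i$. For a node $\nu$, let $e_\nu(\sigma)$ be the minimum, over leaves $i$ below $\nu$, of $\sigma t_i$ plus the tags from $\nu$ to $i$ evaluated at $t_i$. If $\nu$ has tag $at+b$, left child $\lambda$ and right child $\mu$, then

$$e_\nu(\sigma)=b+\min\{e_\lambda(\sigma+a),\,e_\mu(\sigma+a)\}.$$

All slopes of $e_\mu-e_\lambda$ are positive, so the two functions cross exactly once. We store the crossing point $\theta_\nu$. Comparing $\sigma+a$ with $\theta_\nu$ identifies the better child, so one descent evaluates $e_\nu(\sigma)$ in time $O(\log n)$. The required minimum is $e_{\mathrm{root}}(0)$.

Suppose that all crossing points strictly below $\nu$ are correct. We can then compare any number $\sigma$ with $\theta_\nu$ in time $O(\log n)$, by evaluating $e_\mu(\sigma)-e_\lambda(\sigma)$. Using such comparisons, perform the descents for $e_\lambda$ and $e_\mu$ at the unknown argument $\theta_\nu$. This identifies two lines that intersect at $\theta_\nu$, in time $O(\log^2n)$.

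A range update changes $O(\log n)$ tags, whose nodes have $O(\log n)$ ancestors in total. We recompute the crossing points of these ancestors from the bottom up. Initialization computes all crossing points in the same way. ∎

**Lemma 9.** *Let $K=(u,z)$ be a context of size at most $m$, and let $Y\subseteq L(z)$ with $|Y|\le m$. Given $F_b$ for all side children $b$, and $H_z(s)$ for all $s\in Y$, we can compute $\min_{s\in Y}H_p(s)$ for every spine node $p$ in total time $mk^{O(\sqrt{\log n})}$.*

*Proof.* Number the spine nodes $p_1,\dots,p_r$ from the bottom this time, and put $\varphi_l(t)=F_{b_l}(t-2D(p_l))$. By (4),

$$H_{p_q}(s)=H_z(s)\otimes\varphi_1(D(s))\otimes\dots\otimes\varphi_q(D(s)).$$

Write each $q\in[1:r]$ with $h$ digits in base $\beta$, and store these strings in a trie. Let $q_i$ be obtained from $q$ by replacing all but its first $i$ digits with zeros. To the level-$i$ trie node $\nu$ on the path to $q$, assign the interval $I_\nu=[q_{i-1}+1:q_i]$, which may be empty. The $h$ intervals on the path to $q$ partition $[1:q]$. On each level, intervals with different parents are disjoint, so an index lies in at most $\beta$ intervals of that level.

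Let $\Phi_\nu=\bigotimes_{l\in I_\nu}\varphi_l$. This is either the zero vector or the function $Q$ of a context. Compute it by repeatedly halving $I_\nu$. Each intermediate product is again the function $Q$ of a context, so Lemma 7 applies to it. In total, the $\Phi_\nu$ have $O(h\beta\rho m)$ lines per coordinate, and computing them takes time $O(k^3h\beta\rho m\log n)$.

Now enumerate all tuples $(j_0,\dots,j_h)$ of non-negative integers with sum at most $k$. For each tuple, do the following.

1. Initialize the structure of Lemma 8 with coordinates $D(s)$ and values $H_z(s)[j_0]$, for $s\in Y$. Omit infinite values, and keep only the least value at each coordinate. If nothing remains, skip the tuple.
2. Traverse the trie depth first. On entering a level-$i$ node $\nu$, add the envelope $\Phi_\nu[j_i]$ to the stored values, using one range update per line. Subtract it on leaving $\nu$.
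3. At the leaf for $q$, report the minimum as a candidate for coordinate $j_0+\dots+j_h$ of the answer for $p_q$.

By associativity of $\otimes$, the least candidate for each coordinate is the correct value. There are at most $(k+1)^{h+1}$ tuples, and each takes time $O(h\beta\rho m\log^3n)$. The total is $mk^{O(\sqrt{\log n})}$. ∎

**Theorem 3.** *Given an instance of $k$-median on an $n$-vertex tree, with $k\ge2$ and arbitrary weights, edge lengths and opening costs, we can compute an optimal solution in time $nk^{O(\sqrt{\log n})}$.*

*Proof.* We run the algorithm of Section 3.2, with input (b) of Context$(K)$ replaced by the vectors

$$B_p=\min_{s\in L(z)}H_p(s)\qquad\text{for all spine nodes }p\text{ of }K.$$

Only the steps that involve (b) change.

- In step 2 of Tree, we obtain these vectors from Lemma 9 with $Y=L(z)$.
- In an elementary context, $G_u=\min\{B_u,\,\min_{s\in L(b)}H_u(s)\}$.
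- In a context with parts $K'=(u,y)$ and $K''=(y,z)$, the vectors for the spine of $K''$ are passed on unchanged. In step 3 we apply Lemma 9 to $K'$ with $Y=L(K'')$. Taking the minimum of its output with $B_p$ gives $\min_{s\in L(y)}H_p(s)$ for each spine node $p$ of $K'$, as Context$(K')$ requires.

Correctness follows as before. By Lemma 7, every intermediate envelope in the remaining steps for a piece of size $m$ has $O(k\rho m)$ lines. Together with Lemma 9, this shows that the piece is processed in time $mk^{O(\sqrt{\log n})}$. The sizes of all pieces sum to $O(n\log n)$, which completes the proof. ∎

## 5 Conclusions and Future Work

We have shown that unweighted $k$-median on trees can be solved in time near-linear in $n$ and quadratic in $k$. With opening costs, its complexity for each fixed $k\ge2$ is $\Theta(n\log n)$. For arbitrary weights, we have extended the range of $k$ that admits a subquadratic algorithm from $O(\log n/\log\log n)$ to $2^{\Omega(\sqrt{\log n})}$.

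Two questions remain. The first is whether the factor $k^2$ in Theorem 1 can be lowered to $k$, which would also improve on Tamir's bound for $k=\Theta(n)$. The second is whether weighted instances can be solved in time $n\cdot\mathrm{poly}(k,\log n)$. A natural first step would be to decide whether the factor $\rho$ in Lemma 7 can be made polynomial in $k$ and $\log n$.
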